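\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\cI}{\mathcal I}
\newcommand{\bS}{\mathbb S}
\newcommand{\bG}{\mathbb G}
\newcommand{\bB}{\mathbb B}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\large\bf Empirical likelihood with estimating equations under density ratio models: efficiency and the exact range of sample sizes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule
{\small\begin{quotation}\noindent
Yuan, Li and Wu (2022) proved asymptotic normality and Wilks' theorem for empirical likelihood under a two-sample density ratio model with estimating equations. They assumed a fixed ratio of sample sizes, smooth estimating functions, distinct populations and higher moments of the density ratio. We remove these assumptions, allow any number of samples, and show that the estimator is semiparametrically efficient. We then determine how unbalanced the samples may be. Let $N$ be the total and $n$ the smallest sample size. With $s\ge2$ moments and matching smoothness, the theory holds for all two-sample models if and only if $N=O(n^{2-2/s})$; for $s=\infty$ the range is $N=o(n^2)$. For an individual two-sample model with square-integrable constraints whose expectation is analytic, the usual normal limit holds if and only if $N=o(n^\kappa)$. Here $\kappa\in\{2,3,\ldots,\infty\}$ is an explicit order of vanishing, and $\kappa=\infty$ means that there is no restriction.

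\medskip\noindent
{\bf Keywords:} Density ratio model, empirical likelihood, estimating equations, semiparametric efficiency, unbalanced samples.
\end{quotation}}
\hrule

\section{Introduction}
\subsection{Problem setup}

Consider independent random samples of sizes $n_0,\ldots,n_m$ from distributions $F_0,\ldots,F_m$ that obey the density ratio model (DRM)
\begin{equation}\label{drm}
dF_k(x)=\omega_k(x;\theta)\,dF_0(x),\qquad \omega_k(x;\theta)=\exp\{\theta_k^\top Q(x)\}.
\end{equation}
Here $Q=(1,q^\top)^\top$ is known, $\theta_0=0$, and both $\theta=(\theta_1^\top,\ldots,\theta_m^\top)^\top$ and $F_0$ are unknown. A further $p$-dimensional parameter $\psi$, and any auxiliary information, enter through $r\ge p$ estimating equations (EEs)
\begin{equation}\label{ee}
E_0\{g(X;\psi,\theta)\}=0,
\end{equation}
where $E_k$ is expectation under $F_k$. We write $\eta=(\psi^\top,\theta^\top)^\top$, with true value $\eta^*$, and
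\[
N=n_0+\cdots+n_m,\qquad n=\min_k n_k .
\]
Any $F_l$ can serve as the baseline after dividing $g$ by $\omega_l$, so we take $n_0$ to be of the order of $N$. We ask two questions about the maximum empirical likelihood estimator (MELE) and the empirical likelihood ratio (ELR):
\begin{enumerate}
\item[(1)] For which estimating functions and sample sizes do the normal and chi-square limits hold?
\item[(2)] Can another regular estimator do better than the MELE?
\end{enumerate}
The following examples, with $m=1$, fall outside the existing general theory.

\begin{example}[Mean ratio]\label{ex1}
For positive data, $g=\psi x-x\omega_1(x;\theta)$ defines $\psi=E_1X/E_0X$. Take $q(x)=(x,\log x)^\top$, a standard exponential population, and a gamma population with shape 3 and scale 3. Then $E_0\omega_1^2=\infty$, whichever population is the baseline.
\end{example}

\begin{example}[Common mean]\label{ex2}
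Take $q(x)=(x,x^2)^\top$ and $g=x\{\omega_1(x;\theta)-1\}$. If $F_0=F_1$, then both $\omega_1-1$ and $g$ vanish identically at the true parameter.
\end{example}

\begin{example}[Common median]\label{ex3}
The function $g=\{\one(x\le\psi)-1/2\}(1,\omega_1(x;\theta))^\top$ is discontinuous in $\psi$.
\end{example}

\subsection{Literature review}

The DRM goes back to Anderson (1979), and empirical likelihood with general EEs to Qin and Lawless (1994). The closest work to ours is Yuan, Li and Wu (2022), hereafter YLW, from which the formulation \eqref{drm}--\eqref{ee} and the EEs in Examples \ref{ex1} and \ref{ex2} are taken. For $m=1$, their Theorems 1--3 give the normal limit of the MELE and the chi-square limits of ELR statistics. They assume that $n_1/N$ is constant, and that $(\omega_1-1,g)$ is twice differentiable, has third moments under both populations, and has a nonsingular covariance matrix. The last assumption excludes $F_0=F_1$.

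More is known without general EEs. The dual likelihood handles equal populations (Keziou and Leoni-Aubin, 2008; Cai, Chen and Zidek, 2017), and Breslow, Robins and Wellner (2000) proved efficiency for case-control logistic regression. Zhang, Zhu and Chen (2021) treated ELR tests for quantiles, and Zhuang, Yang and Chen (2025) the bootstrap, both for samples of comparable size. Zhang and Chen (2023) obtained normal limits for estimators of $\theta$, $F_1$ and its quantiles when $n_0/n_1\to\infty$, under conditions that include $E_0\omega_1^2<\infty$. Chen (2026) also studied the gain from a very large auxiliary sample.

For a single sample, Molanes L\'opez, Van Keilegom and Veraverbeke (2009) allowed nonsmooth EEs, and Liang and Chen (2023) studied global consistency. Our continuity condition is of the type used by Chen, Linton and Van Keilegom (2003). A restriction of the form $N=o(n^2)$ is familiar as a sufficient condition in minimum distance estimation with several rates (Antoine and Renault, 2012). We know of no earlier necessary and sufficient condition on the sample sizes for \eqref{drm}--\eqref{ee}.

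\subsection{Our contributions}

One would like the theory of YLW to hold as soon as $n\to\infty$. This is false in general, and we locate the boundary.
\begin{enumerate}
\item[(1)] For comparable sample sizes, the limit theorems need only the second moment of $g$ that appears in the variance formula. Discontinuous EEs, equal populations and any number of samples are allowed (Theorems \ref{t1} and \ref{t2}).
\item[(2)] With $s$ moments they extend to $N=O(n^{2-2/s})$. Every two-sample sequence of sizes outside this range admits a counterexample (Theorem \ref{t5}).
\item[(3)] For each square-integrable analytic two-sample model, the normal limit holds exactly when $N=o(n^\kappa)$ (Theorem \ref{t4}). Under simple rank conditions there is no restriction.
\item[(4)] The MELE is efficient throughout these ranges (Theorem \ref{t3}).
\end{enumerate}
The proofs do not expand the Lagrange multiplier equations. In the spirit of Chernoff (1954), we treat the ELR as a squared distance to the feasible set. We study this set with Brouwer's theorem and the classical Lyapunov--Schmidt reduction.

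Section 2 states the limit theorems and Section 3 their converses. Section 4 returns to the examples, and Section 5 discusses what remains open. The conditions are listed in the Appendix and the proofs are in the Supplementary Material.

\section{Empirical likelihood and inference on $(\psi,\theta)$}

Write the pooled data as $(k_i,X_i)$, $i=1,\ldots,N$, where $k_i$ is the sample label. Let
\[
G(x;\eta)=\big(\omega_1(x;\theta)-1,\ldots,\omega_m(x;\theta)-1,\,g(x;\eta)^\top\big)^\top,\qquad
H(x;\theta)=\sum_{k=0}^m n_k\omega_k(x;\theta).
\]
The profile and dual empirical log-likelihoods are
\begin{align*}
\ell_n(\eta)&=\sum_i\theta_{k_i}^\top Q(X_i)+\sup\Big\{\sum_i\log p_i:\ p_i>0,\ \sum_ip_i=1,\ \sum_ip_iG(X_i;\eta)=0\Big\},\\
\ell_d(\theta)&=\sum_i\theta_{k_i}^\top Q(X_i)-\sum_i\log H(X_i;\theta),
\end{align*}
with $\sup\emptyset=-\infty$. The parameter $\psi$ ranges over a compact set $\Psi$, and $\theta$ is unrestricted. Since $\ell_n$ may be discontinuous, we call any $\hat\eta$ with $\ell_n(\hat\eta)\ge\sup\ell_n-o_p(1)$ a MELE. The ELR statistic for the validity of \eqref{ee} is $W_n=2(\sup\ell_d-\sup\ell_n)$.

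From now on, a function of $x$ written without its parameter is evaluated at $\eta^*$. Let $\mu(\eta)=E_0G(X;\eta)$, and let $D=(D_\psi,D_\theta)$ be its Jacobian at $\eta^*$. Put $\pi_k=n_k\omega_k/H$. Define vectors $b(x)$ and $U(k,x)$, partitioned like $\eta$, whose $\psi$-blocks are zero and whose $\theta_l$-blocks are $\pi_lQ$ and $\{\one(k=l)-\pi_l\}Q$, respectively. Finally, set
\[
\cI=\sum_kn_kE_k\{U(k,X)U(k,X)^\top\},\qquad A=E_0(GG^\top/H),\qquad B=D-E_0(Gb^\top),
\]
\begin{equation}\label{border}
\begin{pmatrix}\cI&B^\top\\ B&-A\end{pmatrix}^{-1}=\begin{pmatrix}\Omega&\Gamma\\ \Gamma^\top&*\end{pmatrix}.
\end{equation}
These matrices depend on the sample sizes. If $A$ is nonsingular, then $\Omega^{-1}=\cI+B^\top A^{-1}B$. For $m=1$ this equals $NJ$, where $J$ is the matrix in Theorem 1 of YLW.

With $\bar\omega=\sum_{k=0}^m\omega_k$, we measure moments by
\[
\|f\|_s=\{E_0(|f|^s\bar\omega^{1-s})\}^{1/s},\qquad \|f\|_\infty=\operatorname{ess\,sup}|f|/\bar\omega .
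\]
Since $\|\omega_kf\|_s^s\le E_k|f|^s$, an EE that concerns $F_k$ needs moments under $F_k$ only. Conditions C1--C5 of the Appendix are our basic assumptions. Condition C6($s$) adds $\|g\|_s<\infty$ with matching smoothness. Condition C7 instead asks for square integrability of $G$ under $F_0$, with $n_1,\ldots,n_m$ comparable.

Let $\Pi$ be the orthogonal projection onto the column space of $D$. Under C7, the set $\mathcal M=\{\eta:\Pi\mu(\eta)=0\}$ is a manifold near $\eta^*$, with tangent space $\ker D$. We consider two regimes.
\begin{itemize}
\item[R1.] C6($s$) holds for some $s\in[2,\infty]$, and $\nu=O(n^{2-2/s})$ if $s<\infty$, while $\nu=o(n^2)$ if $s=\infty$. Here $\nu=N$. If $D_\theta$ has full row rank, one may take $\nu=N-n_0$ instead.
\item[R2.] C7 holds. Moreover, either $\mu$ vanishes on $\mathcal M$ near $\eta^*$, or for some $\kappa$ we have $\mu(\eta)=O(|\eta-\eta^*|^\kappa)$ on $\mathcal M$ and $N=o(n^\kappa)$. Here $\nu=N$.
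\end{itemize}
For unit vectors $c$, which may depend on the sample sizes, write $\sigma^2=c^\top\Omega c$. We call $c$ \emph{nondegenerate} if $\liminf\nu\sigma^2>0$ under R1, or $\liminf n\sigma^2>0$ under R2.

\begin{theorem}\label{t1}
Assume C1--C5 and either R1 or R2. Then $n\Omega$ is bounded, and the following limits hold in distribution.
\begin{enumerate}
\item[(a)] $n^{1/2}(\hat\eta-\eta^*)\to\mathcal N(0,\Omega_\infty)$ along every subsequence on which $n\Omega\to\Omega_\infty$.
\item[(b)] $c^\top(\hat\eta-\eta^*)/\sigma\to\mathcal N(0,1)$ for nondegenerate $c$. If R1 holds with $\nu=N$ and the components of $G$ are linearly independent, then $\Omega^{-1/2}(\hat\eta-\eta^*)\to\mathcal N(0,I)$.
\item[(c)] $W_n\to\chi^2_{r-p}$.
\end{enumerate}
\end{theorem}

We comment on three cases. First, if $N=O(n)$, then R1 holds with $s=2$, so C1--C5 suffice. This contains Theorems 1 and 3 of YLW. Second, the smoothness and moment conditions of YLW give R2 with $\kappa=2$, so their fixed ratio can be relaxed to $N=o(n^2)$. Third, for two samples there is no restriction on $n_0/n_1\to\infty$ if $D_\theta$ has full row rank, by R1 with $s=2$ and $\nu=n_1$. Under C7 the same is true if $D$ has full row rank or full column rank, since $\mu$ then vanishes on $\mathcal M$.

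For hypothesis testing, consider a second system of $r'$ EEs with a $p'$-dimensional parameter and statistic $W_n'$. Call it \emph{nested} if every pair $(\theta,F_0)$ that satisfies it, for some value of its parameter, also satisfies \eqref{ee} for some $\psi\in\Psi$. The ELR statistic for the smaller model is $R_n=W_n'-W_n$.

\begin{theorem}\label{t2}
If the second system is nested and each system satisfies the assumptions of Theorem \ref{t1}, then $R_n\to\chi^2_{(r'-p')-(r-p)}$ in distribution.
\end{theorem}

Fixing $\psi=\psi^*$ gives confidence regions for $\psi$. More generally, let $h(\eta)=0$ consist of $j$ continuously differentiable equations of rank $j$. Near $\eta^*$, solve $\operatorname{rank}(\partial h(\eta^*)/\partial\psi)$ of them for coordinates of $\psi$, substitute, and append the others to $g$. This gives a nested system with $r'-p'=r-p+j$; by Lemma \ref{l5} only a neighborhood of $\eta^*$ matters. The appended equations have a $\theta$-Jacobian of full row rank, so C5 is inherited when the original $G$ has linearly independent components. Thus Theorem 2 of YLW is also a special case.

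We turn to efficiency. A \emph{local alternative} is a sequence $(\eta',F_0')$ satisfying \eqref{drm} and \eqref{ee} such that $\eta'-\eta^*=O(n^{-1/2})$, $\theta_k'-\theta_k^*=O(n_k^{-1/2})$, and $dF_0'=(1+u)\,dF_0$ with $\sup|u|\to0$ and $E_0(Hu^2)=O(1)$. An estimator $V_n$ of $c^\top\eta$ is \emph{regular} if $(V_n-c^\top\eta')/\sigma$ has the same limit law under all local alternatives.

\begin{theorem}\label{t3}
Under the assumptions of Theorem \ref{t1}, let $c$ be nondegenerate. Then $c^\top\hat\eta$ is regular. The limit law of every regular estimator of $c^\top\eta$ is the convolution of $\mathcal N(0,1)$ with a probability distribution.
\end{theorem}

\section{The exact range of sample sizes}

Suppose that $\mu$ is real analytic near $\eta^*$. Let $\kappa\in\{2,3,\ldots,\infty\}$ be the order of vanishing at $\eta^*$ of the restriction of $\mu$ to $\mathcal M$. Then R2 is necessary, model by model.

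\begin{theorem}\label{t4}
Assume C1--C5 and C7, with $\mu$ real analytic near $\eta^*$. Conclusion (a) of Theorem \ref{t1} holds if and only if $\kappa=\infty$ or $N=o(n^\kappa)$.
\end{theorem}

Every finite order occurs. Take $F_0=\mathcal N(1,1)$, $F_1=\mathcal N(0,1)$, $q(x)=x$, $p=0$, and $g=\omega_1(x;\theta)\mathrm{He}_\kappa(x)$, where $\mathrm{He}_\kappa$ is the Hermite polynomial of degree $\kappa\ge2$. For $\theta-\theta^*=(\alpha,\tau)^\top$ we have $\mu=(e^{\alpha+\tau^2/2}-1,\ e^{\alpha+\tau^2/2}\tau^\kappa)^\top$. This equals $(0,\tau^\kappa)^\top$ on $\mathcal M$.

Without C7, heavy tails are a second obstruction. The next theorem shows that the range in R1 cannot be enlarged, even by an arbitrarily slowly growing factor.

\begin{theorem}\label{t5}
Let $m=1$ and $s\in[2,\infty]$. Take any sample sizes that satisfy C1 but violate $N=O(n^{2-2/s})$ if $s<\infty$, or violate $N=o(n^2)$ if $s=\infty$. Then there is a fixed model with $p=r=1$ and linearly independent components of $G$ that has the following properties.
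\begin{enumerate}
\item[(a)] The model and its nested system $\psi=\psi^*$ satisfy C2--C5 and C6($s$).
\item[(b)] No centering and scaling of the exact maximizer $\hat\psi$ converges to $\mathcal N(0,1)$.
\item[(c)] The statistic $R_n$ for $\psi=\psi^*$ does not converge to $\chi^2_1$.
\end{enumerate}
\end{theorem}

When $N\ne o(n^2)$, the counterexample is the estimation of a probability on a three-point sample space. It satisfies all the conditions of YLW except the fixed ratio, so $N=o(n^2)$ is the exact range under their remaining conditions.

\section{Inferences on means, CDFs and quantiles}

In Example \ref{ex1}, suppose that $X$ has a moment of order greater than two in each population. The rows of $D_\theta$ are $E_1Q^\top$ and $-E_1(XQ^\top)$, which are linearly independent if $\operatorname{Cov}_1\{X,q(X)\}\ne0$. In Example \ref{ex2} the rows $E_1Q^\top$ and $E_1(XQ^\top)$ are always independent, and we need only add $E_0X^2<\infty$ to C1 and C2. In both cases H\"older's inequality gives C3, and R1 holds with $s=2$ and $\nu=n_1$. The ELR interval for the mean ratio and the test of a common mean are therefore valid for arbitrarily unbalanced samples, even if $E_0\omega_1^2=\infty$ or $F_0=F_1$.

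A $\tau$-quantile of $F_k$ is defined by $\omega_k(x;\theta)\{\one(x\le\psi)-\tau\}$. Suppose that $F_k$ has a continuous positive density on the compact interval $\Psi$. Then C2 and the Cauchy--Schwarz inequality give C3 with $\gamma=1/4$, and C4 holds. In Example \ref{ex3}, C5 holds if $F_0\ne F_1$ or $\operatorname{Cov}_1\{\one(X\le\psi^*),q(X)\}\ne0$. Hence $W_n\to\chi^2_1$ for comparable sample sizes.

Finally, appending $\omega_k(x;\theta)\{\one(x\le x_0)-\zeta\}$ to any system makes the fitted cumulative distribution function (CDF) $\hat F_k(x_0)$ a coordinate of the MELE. It is thus efficient whenever Theorem \ref{t3} applies to the enlarged system.

\section{Discussion}

Unbalanced samples can break the first-order theory in two ways. A few observations with large density ratios may dominate an EE. Alternatively, a nonlinear term driven by the small sample may be as large as the noise in the large sample. Theorems \ref{t5} and \ref{t4} give the respective thresholds.

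Some questions remain. Theorem \ref{t4} characterizes the normal limit for each model, whereas for the chi-square limit we prove sharpness only over classes of models. For an individual heavy-tailed model, or when $n_1,\ldots,n_m$ have different orders, we give only the sufficient condition R1.

\section*{Appendix: Regularity conditions}

We use $|\cdot|$ for the Euclidean norm, and outer probability where measurability is in doubt.
\begin{itemize}
\item[C1.] $n\to\infty$ and $\liminf n_0/N>0$.
\item[C2.] Model \eqref{drm} holds at $\theta^*$, and $E_0\exp(\vartheta^\top Q)<\infty$ for $\vartheta$ near each of $\theta_1^*,\ldots,\theta_m^*$. The components of $Q$ are linearly independent under $F_0$.
\item[C3.] $\|g\|_2<\infty$. For some closed ball $\Theta_0$ centered at $\theta^*$, each $g(x;\psi,\cdot)$ is continuous on $\Theta_0$. There are $L$ and $\gamma\in(0,1]$ such that, with $\eta,\eta'$ in $\Psi\times\Theta_0$,
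\[
\Big\|\sup_{\eta':\,|\eta'-\eta|\le\epsilon}|g(\cdot;\eta')-g(\cdot;\eta)|\Big\|_2\le L\epsilon^\gamma\quad\text{for all $\eta$ and all $\epsilon>0$.}
\]
\item[C4.] $\psi^*$ is interior to $\Psi$ and is the only zero of $\mu(\cdot,\theta^*)$ in $\Psi$. The map $\mu$ is differentiable at $\eta^*$, and $D_\psi$ has rank $p$.
\item[C5.] No $a\ne0$ satisfies both $a^\top D_\theta=0$ and $a^\top G(X)=0$ almost surely.
\item[C6($s$).] $\|g\|_s<\infty$. If $s<\infty$, then $\gamma>1-2/s$ and $\mu(\eta^*+y)=Dy+o(|y|^{2-2/s})$. If $s=\infty$, then $\gamma=1$ and $\mu(\eta^*+y)=Dy+O(|y|^2)$.
\item[C7.] C3 holds with $G$ in place of $g$ and the $L^2(F_0)$ norm in place of $\|\cdot\|_2$. The map $\mu$ is continuously differentiable near $\eta^*$, and $n_k=O(n)$ for $k\ge1$.
\end{itemize}
Condition C6(2) follows from C3 and C4, and the last part of C7 is automatic when $m=1$. The condition $\|g\|_2<\infty$ says exactly that $A$ is finite.

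The uniqueness in C4 is used to treat a global maximizer. It follows from the rank condition when $\Psi$ is a small ball, which corresponds to the local maximizer analyzed by YLW. With this choice their conditions imply C1--C5 and C7. We read their rank condition as referring to $\psi$, as the invertibility of $J$ requires.

\newpage
\begin{center}{\large\bf Supplementary Material}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Some preliminary results}

In this section we assume C1--C5 and either R1, or C7 with $\nu=N$. The remaining part of R2 is used only in Lemma \ref{l7}. The symbols $\lesssim$ and $\asymp$ hide nonrandom constants that do not depend on the sample sizes, and $K$ is an arbitrary fixed constant. A superscript $+$ denotes the Moore--Penrose inverse.

\subsection{Notation and a reformulation}

For functions of $(k,x)$, let
\[
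\bS f=\sum_if(k_i,X_i),\qquad \langle f,f'\rangle=\sum_kn_kE_k\{f(k,X)f'(k,X)\},\qquad \|f\|^2=\langle f,f\rangle .
\]
For functions of $x$ alone, $\langle f,f'\rangle=E_0(ff'H)$. Under the measure defining this inner product, $\pi_k(x)$ is the conditional probability of $k$ given $x$. Hence $U$ is orthogonal to all functions of $x$. Let $\mathcal K$ be the space of functions of $k$ alone. If $f\perp\mathcal K$, then $\bS f$ has mean zero and variance $\|f\|^2$.

Let $\bG$ be the matrix with columns $G(X_i)/H(X_i)$, and $\bB$ the matrix with rows $b(X_i)^\top$. Put
\[
\xi=\bS(G/H),\quad \tilde y=\cI^+\bS U,\quad M=A+D_\theta D_\theta^\top/\nu,\quad \Sigma=A+B\cI^+B^\top .
\]
We partition $y=(\delta,t_1,\ldots,t_m)$ like $\eta$, with $t_0=0$. We write $|y|_\cI^2=y^\top\cI y$ and $|a|_\pm=|M^{\pm1/2}a|$.

For $u\in\mathbb R^N$, define
\[
\Phi(\eta,u)=\sum_i(1+u_i)\frac{G(X_i;\eta)}{H(X_i)},\qquad e_i=\frac{H(X_i;\theta)}{H(X_i)}-1,\qquad 1+v_i=(1+u_i)(1+e_i).
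\]
When all $u_i>-1$, let
\[
z_i=\operatorname{sign}(v_i)[2\{v_i-\log(1+v_i)\}]^{1/2},\qquad \Lambda(\eta,u)=2\{\sup\ell_d-\ell_d(\theta)\}+|z|^2 .
\]
Call $(\eta,u)$ \emph{feasible} if, in addition, $\Phi(\eta,u)=0$.

Set $p_i=(1+u_i)/H(X_i)$. At a feasible point the first $m$ constraints give $\sum(1+v_i)=N\sum p_i$. A common rescaling of the $p_i$ preserves feasibility. Over such rescalings, $\Lambda$ is smallest when $\sum v_i=0$, that is, when $\sum p_i=1$. The empirical log-likelihood then equals $\ell_d(\theta)+\sum\log(1+v_i)$. Therefore
\begin{equation}\label{primal}
2\{\sup\ell_d-\ell_n(\eta)\}=\inf\{\Lambda(\eta,u):\ (\eta,u)\text{ is feasible}\}.
\end{equation}

\subsection{Some useful lemmas}

\begin{lemma}\label{l1}
\begin{enumerate}
\item[(a)] $|y|_\cI^2\asymp\sum_{k\ge1}n_k|t_k|^2\le\nu|y|^2$, and $\|b^\top y\|\lesssim|y|_\cI$.
\item[(b)] $I/\nu\lesssim M\lesssim I/n$ and $M\lesssim\Sigma$. Under C7 with $\nu=N$, $M\asymp I/N$. Moreover,
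\begin{equation}\label{BD}
|a^\top(B-D)y|\lesssim(a^\top Aa)^{1/2}|y|_\cI,\qquad |y|\lesssim|By|+n^{-1/2}|y|_\cI .
\end{equation}
\item[(c)] The inverse in \eqref{border} exists. For unit vectors $c$,
\[
|\Omega c|_\cI^2+c^\top\Gamma A\Gamma^\top c=\sigma^2\lesssim1/n,\qquad |\Omega c|\lesssim n^{-1/2}\sigma,\qquad |\Gamma^\top c|_+\lesssim\sigma+\nu^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a): On sample $k$ we have $(U+b)^\top y=t_k^\top Q$. Orthogonality gives
\begin{equation}\label{pyth}
|y|_\cI^2+\|b^\top y\|^2=\sum_{k\ge1}n_kE_k(t_k^\top Q)^2,
\end{equation}
and the upper bounds follow from C2. The conditional variance of $t_k^\top Q$ given $x$ is $\sum_{k<l}\pi_k\pi_l\{(t_k-t_l)^\top Q\}^2$. Keep the terms with $k=0$ and use $\pi_0\ge n_0/(N\bar\omega)$. This gives $|y|_\cI^2\gtrsim\sum_ln_lE_l\{(t_l^\top Q)^2/\bar\omega\}$, and each $E_l(QQ^\top/\bar\omega)$ is positive definite.

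For (b): The upper bounds on $M$ follow from $H\ge n\bar\omega$ and $H\ge n_0$. If $\nu=N$, then $NM\ge E_0(GG^\top/\bar\omega)+D_\theta D_\theta^\top$, which is positive definite by C5. Otherwise $D_\theta D_\theta^\top$ is positive definite. The first inequality in \eqref{BD} holds because $a^\top(D-B)y=\langle a^\top G/H,b^\top y\rangle$. With (a), it implies
\begin{equation}\label{plus}
|a|_+^2\lesssim a^\top Aa+|B_\theta^\top a|^2/\nu\lesssim a^\top\Sigma a,
\end{equation}
where $B=(D_\psi,B_\theta)$. The second inequality in \eqref{BD} follows from $D_\psi\delta=By-(B-D)y-D_\theta t$ and C4.

For (c): If $(y,\lambda)$ is in the kernel of the bordered matrix, then $|y|_\cI^2+\lambda^\top A\lambda=0$. Hence $A\lambda=0$, $B^\top\lambda=0$ and $By=0$, and (b) gives $\lambda=0$ and $y=0$. The inverse satisfies
\begin{equation}\label{inv}
\Omega\cI+\Gamma B=I,\qquad B\Omega=A\Gamma^\top,
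\end{equation}
so $\Omega\cI\Omega+\Gamma A\Gamma^\top=\Omega$. By \eqref{BD}, $\sigma^2\le|\Omega c|\lesssim|A\Gamma^\top c|+n^{-1/2}\sigma\lesssim n^{-1/2}\sigma$. For the last bound, apply \eqref{plus} to $a=\Gamma^\top c$, noting that $|B^\top a|=|c-\cI\Omega c|\lesssim1+\nu^{1/2}\sigma$.
\end{proof}

Call a sequence $f$ \emph{Lindeberg} if $\|f\|=O(1)$ and $\|f\one(|f|>\epsilon)\|\to0$ for every $\epsilon>0$. This property is preserved by linear combinations with bounded coefficients. For Lindeberg $f$ and $f'$,
\begin{equation}\label{lln}
\max_i|f(k_i,X_i)|=o_p(1),\qquad \bS(ff')=\langle f,f'\rangle+o_p(1).
\end{equation}
The first claim is a union bound. For the second, $\bS\{f^2\one(|f|\le\epsilon)\}$ has variance at most $\epsilon^2\|f\|^2$, the rest of $\bS f^2$ has mean $o(1)$, and we polarize. By the Lindeberg--Feller theorem, $\bS f-E\bS f$ is asymptotically normal whenever its variance converges.

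\begin{lemma}\label{l2}
The function $f=\nu^{1/2}|G|/H$ satisfies $\|f\one(f>\epsilon)\|\to0$ for every $\epsilon>0$. If $|a|_+$ and $|y|_\cI$ are bounded, then $a^\top G/H$, $U^\top y$, $b^\top y$ and $\pi_k^{1/2}t_k^\top Q$ are Lindeberg.
\end{lemma}

\begin{proof}
Under R1 we have $n\nu^{-1/2}\to\infty$ and $f\le\nu^{1/2}n^{-1}|G|/\bar\omega$. This settles $s=\infty$. For $s<\infty$,
\[
\|f\one(f>\epsilon)\|^2\le\epsilon^{2-s}\nu^{s/2}n^{1-s}E_0\big\{|G|^s\bar\omega^{1-s}\one(|G|/\bar\omega>\epsilon n\nu^{-1/2})\big\}\to0,
\]
because $\nu^{s/2}n^{1-s}=O(1)$. Under C7 the left side is at most $(N/n_0)E_0\{|G|^2\one(|G|>\epsilon n_0N^{-1/2})\}$, which also tends to zero. Next, $\|a^\top G/H\|\le|a|_+$ and $|a^\top G/H|\lesssim|a|_+f$. Each remaining function $f'$ has bounded norm and satisfies $\langle|f'|^3,1\rangle\lesssim\sum_{k\ge1}n_k|t_k|^3E_k|Q|^3\to0$.
\end{proof}

By \eqref{lln}, uniformly over $|a|_+\le1$ and $|y|_\cI\le1$,
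\begin{equation}\label{gram}
|(\bG\bG^\top-A)a|_-+|(\bG\bB-D+B)y|_-+\max_i|G(X_i)/H(X_i)|_-=o_p(1).
\end{equation}
Also, with probability tending to one, $|\bG^\top a|\le2|a|_+$, $|\bG z|_-\le2|z|$ and $|\bB y|\lesssim|y|_\cI$ for all $a,z,y$. Second moments give $|\xi|_-+|\tilde y|_\cI=O_p(1)$.

\begin{lemma}\label{l3}
Assume only C1 and C2, and write $y=\eta-\eta^*$.
\begin{enumerate}
\item[(a)] Uniformly over $|y|_\cI\le K$,
\[
2\{\sup\ell_d-\ell_d(\theta)\}=|y-\tilde y|_\cI^2+o_p(1),\qquad \max_i|e_i|+|e-\bB y|=o_p(1).
\]
If also $\min(|u|,|v|)\le K$, then $|v-u-\bB y|=o_p(1)$ uniformly.
\item[(b)] With probability tending to one, $\ell_d$ has a maximizer $\tilde\theta$. Uniformly over $\Lambda\le K$, we have $|y|_\cI+|u|=O_p(1)$, $\sum_i|v_i-z_i|=O(1)$, and $\min_i(1+u_i)\ge c_K-o_p(1)$ for a constant $c_K>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\exp(\epsilon|Q|)$, with $\epsilon$ so small that $E_kR^3<\infty$ for $k\ge1$. Then $\bS(\pi_kR^3)=O_p(n_k)$. We have $e_i=\sum_{k\ge1}\pi_k(X_i)[\exp\{t_k^\top Q(X_i)\}-1]$ and $|t_k|\lesssim n_k^{-1/2}$. Taylor's formula gives
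\[
\sum_i|e_i|^3\lesssim\sum_k|t_k|^3\bS(\pi_kR^3)=o_p(1),\qquad |e-\bB y|^2\lesssim\sum_k|t_k|^4\bS(\pi_kR^2)=o_p(1).
\]
In the same way, $\sum_ie_i=\bS(b^\top y)+\frac12\sum_k\bS\{\pi_k(t_k^\top Q)^2\}+o_p(1)$. Expanding $\log(1+e_i)$ and using \eqref{pyth} and \eqref{lln}, we obtain
\[
\ell_d(\theta)-\ell_d(\theta^*)=y^\top\bS U-\tfrac12|y|_\cI^2+o_p(1).
\]
Since $\ell_d$ is concave, a maximizer exists with probability tending to one, and the set $\{\sup\ell_d-\ell_d\le K\}$ has $|\cdot|_\cI$-radius $O_p(1)$. Together with $v_i=u_i+e_i+u_ie_i$, this proves (a). If $\Lambda\le K$, every $v_i$ lies in a fixed compact subset of $(-1,\infty)$. On that set $|v_i|\lesssim|z_i|$ and $|v_i-z_i|\lesssim z_i^2$, which gives (b).
\end{proof}

\begin{lemma}\label{l4}
Uniformly over $|u|\le K$ and $\eta\in\Psi\times\Theta_0$, we have $\Phi(\eta,u)=\mu(\eta)+O_p(n^{-1/2})$. Uniformly over $|u|\le K$ and $|\eta-\eta^*|\le Kn^{-1/2}$,
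\[
\Phi(\eta,u)=\mu(\eta)+\xi+\bG u+o_p(\nu^{-1/2}),\qquad \big\|\,|G(\cdot;\eta)-G|/H\big\|=o(\nu^{-1/2}).
\]
\end{lemma}

\begin{proof}
By C2, we may shrink $\Theta_0$ so that the functions $\omega_k-1$ satisfy C3 and C6($s$). We have $\|f/H\|\le\rho\|f\|_2$ with $\rho=n^{-1/2}$. Under C7 we use instead the $L^2(F_0)$ norm and $\rho=n_0^{-1/2}$.

Consider one coordinate of the class $\{(G(\cdot;\eta)-G)/H:|\eta-\eta^*|\le\epsilon\}$. It has an envelope $F$ with $\|F\|\lesssim\rho\epsilon^\gamma$. For $0<x<1$, it is covered by $O(x^{-\dim(\eta)/\gamma})$ brackets of $\|\cdot\|$-size $x\rho\epsilon^\gamma$.

We use the bracketing maximal inequality (van der Vaart and Wellner, 1996, Theorem 2.14.2). It bounds the expected supremum of the empirical process of an i.i.d.\ sample from $P$ by a universal constant times
\[
\int_0^{\|F\|_{L^2(P)}}\{1+\log N_{[\,]}(x)\}^{1/2}\,dx,
\]
where $N_{[\,]}$ is the $L^2(P)$ bracketing number. Apply it to each sample, noting that $n_k^{1/2}\|f\|_{L^2(F_k)}\le\|f\|$. This gives
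\[
\sup_{|\eta-\eta^*|\le\epsilon}|\Phi(\eta,0)-\xi-\mu(\eta)|=O_p(\rho\epsilon^\gamma).
\]
By the Cauchy--Schwarz inequality, the same coordinate of $\Phi(\eta,u)-\Phi(\eta,0)-\bG u$ is at most $K(\bS F^2)^{1/2}=O_p(\rho\epsilon^\gamma)$ in absolute value. A fixed large $\epsilon$ gives the first claim. For $\epsilon=Kn^{-1/2}$ we have $\rho\epsilon^\gamma=o(\nu^{-1/2})$ under either assumption.
\end{proof}

\begin{lemma}\label{l5}
Uniformly over feasible points with $\Lambda\le K$, we have $\eta-\eta^*=O_p(n^{-1/2})$ and
\[
|\mu(\eta)+\xi+(B-D)(\eta-\eta^*)+\bG z|_-=o_p(1).
\]
\end{lemma}

\begin{proof}
Lemma \ref{l3} gives $\theta-\theta^*=O_p(n^{-1/2})$ and $|u|=O_p(1)$. Lemma \ref{l4} then gives $\mu(\eta)=O_p(n^{-1/2})$. The map $\mu$ is continuous by C3, since $E_0|f|\lesssim\|f\|_2$. Compactness and C4 give first the consistency of $\psi$ and then its rate. By Lemma \ref{l4} again, $|\mu(\eta)+\xi+\bG u|_-=o_p(1)$. Replace $u$ by $v-\bB(\eta-\eta^*)$, using Lemma \ref{l3}(a), and apply \eqref{gram}. Finally,
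\[
|\bG(v-z)|_-\le\max_i|G(X_i)/H(X_i)|_-\sum_i|v_i-z_i|=o_p(1).\qedhere
\]
\end{proof}

The next lemma turns an approximate solution of the constraints into an exact one without changing $\psi$. This is why no continuity in $\psi$ is needed.

\begin{lemma}\label{l6}
Suppose that $\eta^\circ-\eta^*=O_p(n^{-1/2})$ and $|u^\circ|=O_p(1)$, and that $\Phi^\circ=\Phi(\eta^\circ,u^\circ)$ satisfies $|\Phi^\circ|_-=O_p(1)$. Put $\eta_a=\eta^\circ+(0,D_\theta^\top a/\nu)$ and $u_a=u^\circ+\bG^\top a$. With probability tending to one, $\Phi(\eta_a,u_a)=0$ for some $a$ with $|a|_+=|\Phi^\circ|_-+o_p(1)$.
\end{lemma}

\begin{proof}
For bounded $|a|_+$ we have $\eta_a-\eta^\circ=O(\nu^{-1/2})$. Hence $\mu(\eta_a)-\mu(\eta^\circ)=D_\theta D_\theta^\top a/\nu+o_p(\nu^{-1/2})$, by C6($s$) under R1 and by continuous differentiability under C7. Lemma \ref{l4} and \eqref{gram} give $\Phi(\eta_a,u_a)=\Phi^\circ+Ma+\varepsilon(a)$. Here $\varepsilon$ is continuous, and $|\varepsilon(a)|_-=o_p(1)$ uniformly for bounded $|a|_+$. The map $a\mapsto-M^{-1}\{\Phi^\circ+\varepsilon(a)\}$ sends the ball $\{|a+M^{-1}\Phi^\circ|_+\le1\}$ into a concentric ball of radius $o_p(1)$. Brouwer's theorem gives a fixed point.
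\end{proof}

Under R1, let $T(\eta)=\eta-\eta^*$. Under C7, let
\[
T(\eta)=\eta-\eta^*+D^+\{\mu(\eta)-D(\eta-\eta^*)\}.
\]
This is a local $C^1$ diffeomorphism with derivative $I$ at $\eta^*$. Since $DT=\Pi\mu$, it maps $\mathcal M$ locally onto $\ker D$. The map $\varphi=(I-\Pi)\mu\circ T^{-1}$ is $C^1$ with $\varphi'(0)=0$. Hence, with $y=T(\eta)\to0$ and $\bar y=y-D^+Dy$ its orthogonal projection onto $\ker D$,
\begin{equation}\label{LS}
\mu(\eta)=Dy+\varphi(y),\qquad \varphi(y)=\varphi(\bar y)+o(|Dy|).
\end{equation}

\begin{lemma}\label{l7}
Assume R1 or R2. Let $\eta-\eta^*=O(n^{-1/2})$ and $y=T(\eta)$. Then $y-(\eta-\eta^*)$ is $o(n^{-1/2})$ and tends to zero in $|\cdot|_\cI$. If either $|\mu(\eta)|_-$ or $|Dy|_-$ is bounded, then $\mu(\eta)=Dy+o(\nu^{-1/2})$.
\end{lemma}

\begin{proof}
Under R1 this follows from C6($s$). Under R2 the first claim follows from $T'(\eta^*)=I$ and $n_k=O(n)$ for $k\ge1$. Also, $\varphi(\bar y)=\mu(T^{-1}(\bar y))$ is zero or $O(n^{-\kappa/2})$, so it is $o(N^{-1/2})$. Since $M\asymp I/N$ and $|Dy|\le|\mu(\eta)|$, either hypothesis gives $Dy=O(N^{-1/2})$. Now apply \eqref{LS}.
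\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

\noindent{\it Step 1: the quadratic problem.}
Let $\phi=G/H+B\cI^+U$, so that $\langle\phi,\phi^\top\rangle=\Sigma$ and $\langle\phi,1\rangle=0$. We claim that for $1\le l\le m$,
\[
\phi_l=\iota_l,\qquad\text{where }\ \iota_l(k)=\one(k=l)/n_l-\one(k=0)/n_0 .
\]
The conditional mean of $\iota_l$ given $x$ is $G_l/H$, and $\iota_l-G_l/H$ is a linear combination of the intercept components of $U$. Moreover,
\[
\langle\iota_l,U^\top y\rangle=E_0(\omega_lt_l^\top Q)-E_0\{(\omega_l-1)b^\top y\}=(By)_l .
\]
These facts identify $\iota_l-G_l/H$ as $(B\cI^+U)_l$, as claimed.

The space $\mathcal W=\{a^\top\phi:D_\psi^\top a=0\}$ has dimension $m+r-p$. It contains $\iota_1,\ldots,\iota_m$, and $\bS\iota_l=0$. Let $f_1,\ldots,f_{r-p}$ be an orthonormal basis of their orthogonal complement in $\mathcal W$. Since $1,\iota_1,\ldots,\iota_m$ span $\mathcal K$, each $f_j$ is orthogonal to $\mathcal K$. Each is Lindeberg, by Lemma \ref{l2} and $M\lesssim\Sigma$. Hence $Y_n=(\bS f_j)_j\to\mathcal N(0,I_{r-p})$.

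Let $(y^\circ,\lambda)$ solve
\[
\cI y^\circ+B^\top\lambda=\bS U,\qquad By^\circ-A\lambda=-\xi .
\]
Then $D_\psi^\top\lambda=0$, $\cI(y^\circ-\tilde y)=-B^\top\lambda$, and $\Sigma\lambda=\bS\phi+D_\psi\delta^\circ$. Thus $\lambda^\top\phi\in\mathcal W$, and $\langle f,\lambda^\top\phi\rangle=\bS f$ for all $f\in\mathcal W$. It follows that $\lambda^\top\Sigma\lambda=|Y_n|^2$. By Lemma \ref{l1}, the quantities $|\lambda|_+$, $|y^\circ|_\cI$, $|Dy^\circ|_-$ and $n^{1/2}|y^\circ|$ are all $O_p(1)$.

Put $z^\circ=-\bG^\top\lambda$, and define
\[
\mathcal Q(y,z)=|y-\tilde y|_\cI^2+|z|^2,\qquad \mathcal L(y,z)=\xi+By+\bG z .
\]
By \eqref{gram}, $\max_i|z_i^\circ|=o_p(1)$, $|\mathcal L(y^\circ,z^\circ)|_-=o_p(1)$, and $\mathcal Q(y^\circ,z^\circ)=|Y_n|^2+o_p(1)$. Expanding the squares gives, for all $(y,z)$,
\begin{equation}\label{square}
\mathcal Q(y,z)-\mathcal Q(y^\circ,z^\circ)=|y-y^\circ|_\cI^2+|z-z^\circ|^2-2\lambda^\top\{\mathcal L(y,z)-\mathcal L(y^\circ,z^\circ)\}.
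\end{equation}

\medskip\noindent{\it Step 2: an upper bound for $W_n$.}
Take $\eta^\circ=T^{-1}(y^\circ)$ and $u^\circ=z^\circ-\bB y^\circ$. Lemmas \ref{l4} and \ref{l7} and \eqref{gram} give $|\Phi(\eta^\circ,u^\circ)|_-=o_p(1)$. Lemma \ref{l6} provides a zero $(\eta,u)$ of $\Phi$ with $|\eta-\eta^\circ|_\cI+|u-u^\circ|=o_p(1)$. By Lemma \ref{l3}, $|v-z^\circ|=o_p(1)$, so $\max_i|v_i|=o_p(1)$. This point is therefore feasible with probability tending to one, and $\Lambda(\eta,u)=\mathcal Q(y^\circ,z^\circ)+o_p(1)$. By \eqref{primal}, $W_n\le|Y_n|^2+o_p(1)$.

\medskip\noindent{\it Step 3: a matching lower bound.}
Choose a feasible $(\hat\eta,\hat u)$ with $\Lambda(\hat\eta,\hat u)=W_n+o_p(1)$. Let $z$ correspond to it, and put $y=T(\hat\eta)$. Lemma \ref{l5} shows that $|\mu(\hat\eta)|_-=O_p(1)$. Lemmas \ref{l3}, \ref{l5} and \ref{l7} then give
\[
W_n=\mathcal Q(y,z)+o_p(1),\qquad |\mathcal L(y,z)|_-=o_p(1).
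\]
The last term in \eqref{square} is thus $o_p(1)$. Comparison with Step 2 yields
\begin{equation}\label{W}
W_n=|Y_n|^2+o_p(1),\qquad |y-y^\circ|_\cI+|z-z^\circ|=o_p(1).
\end{equation}
This proves part (c) of Theorem \ref{t1}.

\medskip\noindent{\it Step 4: the estimator.}
Subtracting the two values of $\mathcal L$ gives $|B(y-y^\circ)|_-=o_p(1)$. By \eqref{inv} and Lemma \ref{l1}(c),
\begin{equation}\label{lin}
|c^\top(y-y^\circ)|\le|\Omega c|_\cI\,|y-y^\circ|_\cI+|\Gamma^\top c|_+\,|B(y-y^\circ)|_-=o_p(\sigma+\nu^{-1/2}).
\end{equation}
Now $y^\circ=\bS\chi$, where $\chi=\Omega U-\Gamma G/H$. By \eqref{inv},
\[
\langle\chi,\chi^\top\rangle=\Omega,\qquad \langle\chi,\phi^\top\rangle=\Omega(\cI\cI^+-I)B^\top=-\Omega(D_\psi,0)^\top .
\]
So $\chi$ is orthogonal to $\mathcal W$. It is also orthogonal to $1$, and hence to $\mathcal K$. By Lemmas \ref{l1} and \ref{l2}, $c^\top\chi/(\sigma+\nu^{-1/2})$ is Lindeberg. Also, $\hat\eta-\eta^*$ equals $y$ under R1 and $y+o_p(n^{-1/2})$ under R2. The central limit theorem and the Cram\'er--Wold device give (a) and the first claim of (b).

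For the second claim of (b), we have $A\gtrsim I/N$. Then \eqref{BD} gives $\Omega^{-1}=\cI+B^\top A^{-1}B\lesssim NI$, so every $c$ is nondegenerate. Theorem \ref{t1} is proved.

\medskip
We now prove Theorem \ref{t2}. Apply \eqref{W} to both systems. Every subsequence has a further subsequence on which $(Y_n,Y_n')$ has a joint normal limit. On it, $(W_n,W_n')\to(Z^\top PZ,Z^\top P'Z)$, where $Z$ is standard normal and $P,P'$ are orthogonal projections of ranks $r-p$ and $r'-p'$. Nesting gives $W_n'\ge W_n$, so $P'-P$ is positive semidefinite. It is therefore an orthogonal projection of rank $(r'-p')-(r-p)$. \qed

\section{Proof of Theorem \ref{t3}}

Put $f=c^\top\chi/\sigma$. This is a Lindeberg sequence with $\|f\|=1$ and $f\perp\mathcal K$. By Step 4 above, $c^\top(\hat\eta-\eta^*)/\sigma=\bS f+o_p(1)$.

Take a local alternative, and let $y=T(\eta')$, $w=u+b^\top y$ and $\varrho(k,\cdot)=dF_k'/dF_k-1$. Since $1+\varrho=(1+u)\exp\{(\theta_k'-\theta_k^*)^\top Q\}$, C2 gives $\|\varrho-w-U^\top y\|\to0$. Thus $\varrho$ is Lindeberg and orthogonal to $\mathcal K$. By \eqref{lln}, the log-likelihood ratio is
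\begin{equation}\label{lan}
\bS\log(1+\varrho)=\bS\varrho-\tfrac12\|\varrho\|^2+o_p(1).
\end{equation}
The constraints and the last bound of Lemma \ref{l4} give $\mu(\eta')+E_0(uG)=o(\nu^{-1/2})$. Since $|E_0(uG)|_-\le\|u\|$, Lemma \ref{l7} turns this into $By+E_0(wG)=o(\nu^{-1/2})$. By \eqref{inv} and Lemma \ref{l1}(c),
\begin{equation}\label{grad}
\sigma\langle f,\varrho\rangle=c^\top\Omega\cI y-c^\top\Gamma E_0(wG)+o(\sigma)=c^\top(\eta'-\eta^*)+o(\sigma).
\end{equation}
Le Cam's third lemma, applied along subsequences, shows that $c^\top\hat\eta$ is regular.

Next, for each real $\tau$ we construct a local alternative with $\|\varrho-\tau f\|\to0$. Put
\[
y=\tau\Omega c/\sigma,\qquad \lambda=\tau\Gamma^\top c/\sigma,\qquad u^\circ=-b^\top y-\lambda^\top G/H .
\]
By Lemma \ref{l1}(c), $n^{1/2}|y|$, $|y|_\cI$ and $|\lambda|_+$ are bounded. We have $u^\circ+(b+U)^\top y=\tau f$, and taking $k=0$ shows that $E_0u^\circ=0$. By \eqref{inv}, $Dy+E_0(u^\circ G)=By-A\lambda=0$.

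Let $F=\nu^{1/2}|G|/H+|b^\top y|$. By Lemma \ref{l2}, there are $\epsilon_n\to0$ with $\|F\one(F>\epsilon_n)\|\to0$. For $|a|_+\le1$, set
\[
u_a=(u^\circ+a^\top G/H)\one(F\le\epsilon_n),\qquad \eta_a=T^{-1}(y)+(0,D_\theta^\top a/\nu).
\]
Uniformly in $a$, we have $\sup|u_a|\to0$, and the truncation changes $u_a$ by $o(1)$ in $\|\cdot\|$. Lemmas \ref{l4} and \ref{l7} and the expansion of $\mu$ in the proof of Lemma \ref{l6} give
\[
\sup_{|a|_+\le1}\big|E_0\{(1+u_a)G(X;\eta_a)\}-Ma\big|_-\to0 .
\]
The expectation is continuous in $a$ by C3. By Brouwer's theorem it vanishes at some $a$ with $|a|_+\to0$. For this $a$ we have $\|u_a-u^\circ\|\to0$, and hence $|E_0u_a|\le n_0^{-1/2}\|u_a-u^\circ\|=o(N^{-1/2})$. Normalizing $(1+u_a)\,dF_0$ therefore changes $u_a$ by $o(1)$ in $\|\cdot\|$, and gives the required alternative.

Along these alternatives, \eqref{lan} equals $\tau\bS f-\tau^2/2+o_p(1)$, with $\bS f\to\mathcal N(0,1)$. By \eqref{grad}, $c^\top(\eta'-\eta^*)/\sigma\to\tau$. H\'ajek's convolution theorem (van der Vaart and Wellner, 1996, Theorem 3.11.2) states that, for such a family, a limit law of the normalized error that does not depend on $\tau$ has $\mathcal N(0,1)$ as a convolution factor. \qed

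\section{Proof of Theorem \ref{t4}}

Sufficiency is Theorem \ref{t1} under R2. For necessity, let $\kappa<\infty$ and pass to a subsequence on which $N\gtrsim n^\kappa$ and $n\Omega\to\Omega_\infty$. Lemmas \ref{l1}--\ref{l6} apply with $\nu=N$. By Lemma \ref{l2}, we may also assume that $\zeta_n=(M^{-1/2}\xi,\ \cI^{1/2}\tilde y)$ converges to a centered normal vector $\zeta$.

Apply Lemma \ref{l6} at $(\eta^*,0)$. With Lemma \ref{l3}, it gives a feasible point with $\max_i|v_i|=o_p(1)$ and $|\eta-\eta^*|_\cI+|v|\lesssim|\zeta_n|+o_p(1)$. Hence $W_n\lesssim|\zeta_n|^2+o_p(1)$. At a feasible $(\hat\eta,\hat u)$ with $\Lambda=W_n+o_p(1)$, it follows that $|\hat\eta-\eta^*|_\cI+|z|\lesssim|\zeta_n|+o_p(1)$. Lemma \ref{l5} and $M\asymp I/N$ now give
\[
\hat\eta-\eta^*=O_p(n^{-1/2}),\qquad N^{1/2}|\mu(\hat\eta)|\lesssim|\zeta_n|+o_p(1).
\]
Let $y=T(\hat\eta)$. The vectors $Dy$ and $\varphi(y)$ are orthogonal, so \eqref{LS} gives $|\varphi(\bar y)|\le2|\mu(\hat\eta)|$ with probability tending to one. By the definition of $\kappa$, we have $\varphi(\bar y)=P(\bar y)+O(|\bar y|^{\kappa+1})$, where $P$ is a nonzero homogeneous polynomial map of degree $\kappa$ on $\ker D$. Since $n^{\kappa/2}\lesssim N^{1/2}$,
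\begin{equation}\label{dom}
|P(n^{1/2}\bar y)|\lesssim|\zeta_n|+o_p(1).
\end{equation}

Suppose that conclusion (a) holds. Then $n^{1/2}\bar y$ converges to the projection $Y$ of an $\mathcal N(0,\Omega_\infty)$ vector onto $\ker D$. For a unit vector $c\in\ker D$, \eqref{inv} and Lemma \ref{l1} give
\[
1=c^\top\Omega\cI c+c^\top\Gamma(B-D)c\lesssim\sigma|c|_\cI\lesssim n^{1/2}\sigma .
\]
So $Y$ has a nonsingular normal law on $\ker D$. We have $|P(x)|\gtrsim|x|^\kappa$ on an open cone, and $\kappa\ge2$. Therefore $E\exp\{\epsilon|P(Y)|^2\}=\infty$ for every $\epsilon>0$. But by \eqref{dom}, $|P(Y)|$ is stochastically dominated by a multiple of $|\zeta|$, so this expectation is finite for small $\epsilon$. This is a contradiction. \qed

\section{Proof of Theorem \ref{t5}}

Both models below are just identified. With probability tending to one, the weights $p_i=1/H(X_i;\tilde\theta)$ satisfy the normalization constraints, by the intercept score equations, and the EE has a unique root $\hat\psi\in\Psi$. Then $v=0$ at the maximizer, $W_n=0$ and $R_n=W_n'$. By the convergence of types theorem, (b) follows once we find a nondegenerate, nonnormal limit along a subsequence.

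\medskip\noindent{\it Case 1: $N\ne o(n^2)$.}
Pass to a subsequence with $nN^{-1/2}\to\rho<\infty$. Then $n=n_1$ eventually, and $n_0/N\to1$. Let $F_1$ be uniform on $\{-1,0,1\}$, let $q(x)=x$, and let the true slope be nonzero. Take $g=\omega_1(x;\theta)(x^2-\psi)$ and $\Psi=[0,1]$, so that $\psi^*=2/3$. The components of $G$ are linearly independent, because $1-1/\omega_1$ is strictly monotone and $x^2-2/3$ is even. Part (a) and C7 are then immediate.

With $\theta-\theta^*=(\alpha,\tau)^\top$, the second component of $\mu$ is
\[
\mu_2(\eta)=\tfrac29e^\alpha(\cosh\tau-1)-(\psi-\psi^*)E_0\omega_1(X;\theta).
\]
The $\theta$-block of $\cI/n$ tends to $\operatorname{diag}(1,2/3)$, and $B-D=O(n/N)$. Let $\sigma_0^2=E_0g^2$ and $Z_{0n}=N^{1/2}\xi_2/\sigma_0$. Let $Z_{1n}$ be $(2n/3)^{1/2}$ times the slope coordinate of $\tilde y$. Up to $o_p(1)$, these are standardized sums over sample 0 and sample 1, respectively. So they converge to independent standard normal variables $Z_0$ and $Z_1$. Lemma \ref{l5} with $z=0$ gives
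\[
n(\hat\psi-\psi^*)\to Z_1^2/6+\rho\sigma_0Z_0 .
\]
This limit has a positive third cumulant, which proves (b).

For (c), consider feasible points of the nested system with $\Lambda\le K$, and put $x=(2n/3)^{1/2}\tau$. Then $\mu_2=\{1+o_p(1)\}x^2/(6n)$. Lemmas \ref{l3} and \ref{l5} give, for some constant $\beta>0$,
\[
\Lambda\ge(x-Z_{1n})^2+|z|^2-o_p(1),\qquad |z|\ge Z_{0n}+\beta x^2-o_p(1).
\]
For $z_0\ge0$ and all $x$,
\[
(x-z_1)^2+(z_0+\beta x^2)^2\ge z_0^2+z_1^2\frac{2\beta z_0}{1+2\beta z_0}=:V(z_0,z_1).
\]
Set $V=0$ for $z_0<0$. Then $\liminf\Pr(R_n>w)\ge\Pr\{V(Z_0,Z_1)>w\}$ for every $w>0$. For fixed $z_1$, the normal tail formula gives
\[
\Pr\{V(Z_0,z_1)>w\}/\Pr(\chi^2_1>w)\to\tfrac12e^{z_1^2/2}\qquad(w\to\infty).
\]
Since $Ee^{Z_1^2/2}=\infty$, Fatou's lemma shows that $\Pr\{V(Z_0,Z_1)>w\}/\Pr(\chi_1^2>w)\to\infty$. This proves (c).

\medskip\noindent{\it Case 2: $N=o(n^2)$.}
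Here $s<\infty$ and $N/n^{2-2/s}$ is unbounded. Choose terms $(n_{0j},n_{1j})$, $j\ge1$, of the sequence of sample sizes, so sparse that $n_{11}\ge4$ and
\[
n_{0j}\le n_{1j}^2,\qquad n_{k,j+1}\ge4^jn_{kj}\quad(k=0,1),\qquad (j!)^2n_{1j}^{2-2/s}\le2^{-j}n_{0j}.
\]
Let $X=(J,S)$, where $S$ is a fair random sign independent of $J$. Under $F_k$, let $J=j$ with probability $1/n_{kj}$ for $j\ge1$, and $J=0$ otherwise. Put $q=\log(dF_1/dF_0)$, so that $\theta^*=(0,1)^\top$. Condition C2 holds because $\sum_jn_{1j}^{-1}(n_{0j}/n_{1j})^{1/2}<\infty$.

Take $g=Sg_J-\psi$, where $g_0=0$ and $g_j=j!\,n_{0j}^{1/2}$. Let $\Psi=[-1,1]$. Then $\psi^*=0$ and
\[
\|g\|_s^s\le\sum_j(j!)^s\big(n_{1j}^{2-2/s}/n_{0j}\big)^{s/2}<\infty .
\]
The function $g$ is free of $\theta$, affine in $\psi$, and odd in $S$ at $\psi^*$. So the components of $G$ are linearly independent, and (a) holds.

Now use the sample sizes $(n_{0j},n_{1j})$ and let $j\to\infty$. With probability tending to one, no observation has $J>j$. The number with $J=j$ converges to a Poisson variable with mean 2. Each such observation has $H=2n_{0j}$, so that $g/H=S\epsilon_j$, where $\epsilon_j=j!/(2n_{0j}^{1/2})\to0$. For the remaining observations,
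\[
\|g\one(J<j)/H\|^2\le n_{0j}^{-1}\sum_{l<j}(l!)^2=o(\epsilon_j^2).
\]
By symmetry and the Cauchy--Schwarz inequality, they contribute $o_p(\epsilon_j)$ to the sum $\sum_i(1+u_i)g(X_i)/H(X_i)$, uniformly over $|u|\le K$.

At the maximizer this sum equals $\hat\psi$, and Lemma \ref{l3} gives $|u|=O_p(1)$ and $\max_i|u_i|=o_p(1)$. Thus $\hat\psi/\epsilon_j$ converges to a sum of a Poisson number of independent signs. This proves (b).

For the nested system the sum must vanish. Suppose that exactly one observation has $J=j$. On the set $\{\Lambda\le K\}$, Lemma \ref{l3}(b) shows that its term is at least $\{c_K-o_p(1)\}\epsilon_j$ in absolute value, so the other terms cannot cancel it. Hence $\liminf_j\Pr(R_n\ge K)\ge2e^{-2}$ for every $K$. The sequence $R_n$ is not tight, which proves (c). \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, J. A. (1979). Multivariate logistic compounds. {\it Biometrika} 66, 17--26.

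Antoine, B. and Renault, E. (2012). Efficient minimum distance estimation with multiple rates of convergence. {\it J. Econometrics} 170, 350--367.

Breslow, N. E., Robins, J. M. and Wellner, J. A. (2000). On the semi-parametric efficiency of logistic regression under case-control sampling. {\it Bernoulli} 6, 447--455.

Cai, S., Chen, J. and Zidek, J. V. (2017). Hypothesis testing in the presence of multiple samples under density ratio models. {\it Statist. Sinica} 27, 761--783.

Chen, X., Linton, O. and Van Keilegom, I. (2003). Estimation of semiparametric models when the criterion function is not smooth. {\it Econometrica} 71, 1591--1608.

Chen, Y.-C. (2026). On efficiency gains via augmenting a tiny sample with a massive auxiliary sample. arXiv:2608.26610.

Chernoff, H. (1954). On the distribution of the likelihood ratio. {\it Ann. Math. Statist.} 25, 573--578.

Keziou, A. and Leoni-Aubin, S. (2008). On empirical likelihood for semiparametric two-sample density ratio models. {\it J. Statist. Plann. Inference} 138, 915--928.

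Liang, H. and Chen, J. (2023). Global consistency of empirical likelihood. arXiv:2303.16410.

Molanes L\'opez, E., Van Keilegom, I. and Veraverbeke, N. (2009). Empirical likelihood for non-smooth criterion functions. {\it Scand. J. Statist.} 36, 413--432.

Qin, J. and Lawless, J. (1994). Empirical likelihood and general estimating equations. {\it Ann. Statist.} 22, 300--325.

van der Vaart, A. W. and Wellner, J. A. (1996). {\it Weak Convergence and Empirical Processes}. Springer, New York.

Yuan, M., Li, P. and Wu, C. (2022). Semiparametric empirical likelihood inference with estimating equations under density ratio models. {\it Electron. J. Statist.} 16, 5321--5377. Theorem numbers and conditions refer to the February 2021 preprint, arXiv:2102.13232.

Zhang, A. G. and Chen, J. (2023). Optimal estimation under a semiparametric density ratio model. arXiv:2309.09103.

Zhang, A. G., Zhu, G. and Chen, J. (2021). Empirical likelihood ratio test on quantiles under a density ratio model. {\it Electron. J. Statist.} 15; arXiv:2007.10586.

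Zhuang, W., Yang, W. and Chen, J. (2025). Bootstrap consistency for empirical likelihood in density ratio models. arXiv:2510.20541.
\par}

\end{document}
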